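\documentclass[a4paper, 10pt, parskip=half]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\tmax}{T_{\mathrm{max}}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ure}{\mathrm e}
\newcommand{\defs}{\coloneqq}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}

\title{Bounded classical solutions of an alarm-taxis model with quadratic damping}
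\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\textbf{Abstract.}
We study the Neumann problem for the alarm-taxis system
\begin{equation*}
  \left\lbrace\begin{alignedat}{3}
    u_t &= d_1 \Delta u && &&+ u(\lambda_1 - \mu_1 u - a_1 v - a_2 w), \\
    v_t &= d_2 \Delta v &&- \xi \nabla \cdot (v \nabla u) &&+ v(\lambda_2 - \mu_2 v + b_1 u - a_3 w), \\
    w_t &= d_3 \Delta w &&- \chi \nabla \cdot (w \nabla (uv)) &&+ w(\lambda_3 - \mu_3 w + b_2 u + b_3 v)
  \end{alignedat}\right.
\end{equation*}
in smooth, bounded planar domains. For $\xi>0$, arbitrary positive coefficients and large data, global solutions have so far been constructed only in a generalized sense.

We prove that classical solutions are global and uniformly bounded whenever $d_1\ge d_2$, with no restriction on the other coefficients or on the size of the data. For $d_1<d_2$, the same holds if $\xi\max\{\|u_0\|_{L^\infty(\Omega)},\lambda_1/\mu_1\}<d_1+a_3d_2/a_2$.

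A Harnack-type estimate for equations with scaling-critical coefficients bounds $\ln v$ by the solution of a linear heat equation. In the borderline case $d_1=d_2$, we control this solution by combining a logarithmic heat kernel inequality with the fact that only a bounded amount of prey can be consumed near any given point.\\
\textbf{Key words:} alarm-taxis, prey-taxis, taxis cascade, classical solution, boundedness, Harnack inequality\\
\textbf{Mathematics Subject Classification (MSC 2020):} 35K51, 35A01, 35B45, 35K08, 35Q92, 92D40
\end{abstract}

\section{Introduction}
Many predators do not search at random but move towards regions where their prey is abundant. Since the work of Kareiva and Odell \cite{KO}, this has been described by prey-taxis systems, whose two-species versions are well understood in planar domains (see, e.g., \cite{JW}). With three species, one taxis mechanism can feed into another. The density followed by the third species then solves a cross-diffusive equation itself, and its gradient is much harder to estimate. Such cascades occur in food chains \cite{JWW22} and in forager--exploiter models \cite{WW,Wang}.

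They also arise from the burglar alarm hypothesis, according to which attacked prey emits a signal that attracts an enemy of the attacker. Following Haskell and Bell \cite{HB}, we take the signal to be proportional to the product of the prey density $u$ and the predator density $v$, and write $w$ for the density of the superpredator. This leads to
\begin{align}\label{system}
  \begin{cases}
    u_t = d_1 \Delta u + f(u, v, w) & \text{in $\Omega \times (0, \infty)$}, \\
    v_t = d_2 \Delta v - \xi \nabla \cdot (v \nabla u) + g(u, v, w) & \text{in $\Omega \times (0, \infty)$}, \\
    w_t = d_3 \Delta w - \chi \nabla \cdot (w \nabla (uv)) + h(u, v, w) & \text{in $\Omega \times (0, \infty)$}, \\
    \partial_\nu u = \partial_\nu v = \partial_\nu w = 0 & \text{on $\partial \Omega \times (0, \infty)$}, \\
    (u,v,w)(\cdot, 0) = (u_0,v_0,w_0) & \text{in $\Omega$},
  \end{cases}
\end{align}
where
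\begin{align}\label{fgh}
\begin{split}
  f(u, v, w) &= u(\lambda_1 - \mu_1 u - a_1 v - a_2 w), \\
  g(u, v, w) &= v(\lambda_2 - \mu_2 v + b_1 u - a_3 w), \\
  h(u, v, w) &= w(\lambda_3 - \mu_3 w + b_2 u + b_3 v)
\end{split}
\end{align}
and
\begin{align}\label{params}
  \chi,\ d_i, \lambda_i, \mu_i, a_i, b_i > 0 \quad (i \in \{1, 2, 3\}), \qquad \xi \ge 0.
\end{align}

On intervals, \eqref{system} has global bounded classical solutions \cite{HB}. In two dimensions, this has been shown after modifying the kinetics. Jin, Wang and Wu \cite{JWW23} omit the interaction term $uw$ or replace it by $\frac{uw}{u+w}$. Li and Wang \cite{LW} keep it, but strengthen $-\mu_3w^2$ to $-\mu_3w^{1+\sigma}$ with $\sigma>0$, and they pose the quadratic case as an open problem \cite[Remark~1.2]{LW}. For results on related models which require large logistic coefficients, we refer to \cite{SSD} and the overview given there. Global classical solvability of the chemotaxis--consumption system has recently been obtained in all dimensions \cite{SWY}, but that system contains only one taxis mechanism.

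The work closest to ours is that of Fuest and Lankeit \cite{FL}, who treat \eqref{system}--\eqref{params} itself in two dimensions. They obtain global classical solutions for $\xi=0$. For $\xi>0$, they construct global generalized solutions, in which the third equation is replaced by a family of renormalized inequalities and a mass inequality. The obstacle is that the available space-time $L^2$ bound for $w$ is critical. It bounds $\nabla u$ in $L^2(\Omega)$, and $v$ in every $L^r(\Omega)$ with finite $r$ (cf.\ \cite{LW}), but the usual semigroup arguments do not reach an $L^\infty$ bound for $v$.

We show that such a bound nevertheless holds in a large range of parameters.

\begin{thm}\label{th:main}
  Let $\Omega\subset\R^2$ be a smooth, bounded domain, assume \eqref{fgh} and \eqref{params}, and let $u_0,v_0\in W^{1,\theta}(\Omega)$ for some $\theta>2$ and $w_0\in C^0(\Ombar)$ be nonnegative. Set $K\defs\max\{\|u_0\|_{L^\infty(\Omega)},\frac{\lambda_1}{\mu_1}\}$ and suppose that
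  \begin{align}\label{cond}
    d_1\ge d_2\qquad\text{or}\qquad \xi K<d_1+\frac{a_3}{a_2}\,d_2 .
  \end{align}
  Then \eqref{system} has a nonnegative global classical solution, which is unique in the class \eqref{class} below and satisfies
  \begin{align}\label{bound}
    \sup_{t>0}\Big(\|u(\cdot,t)\|_{W^{1,\theta}(\Omega)}+\|v(\cdot,t)\|_{W^{1,\theta}(\Omega)}+\|w(\cdot,t)\|_{L^\infty(\Omega)}\Big)<\infty .
  \end{align}
\end{thm}

Under \eqref{cond}, and for the class of data used for classical solutions in \cite{FL}, the generalized solvability of \cite[Theorem~1.2]{FL} is thus improved to classical solvability with uniqueness and uniform boundedness. For $d_1\ge d_2$, and in particular for equal diffusivities, this settles the problem from \cite{LW} without any further condition. Neither alternative in \eqref{cond} involves $\chi$, $d_3$, $\mu_2$, $\mu_3$, $v_0$ or $w_0$. Since $\xi=0$ is always admissible, the theorem also contains \cite[Theorem~1.1]{FL} and adds \eqref{bound} to it.

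We do not know whether \eqref{cond} can be dropped. If $d_1<d_2$ and $\xi K\ge d_1+\frac{a_3}{a_2}d_2$, global classical solvability remains open, and we only show that it would follow from boundedness of $v$ (Lemma~\ref{lm:bootstrap}).

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} contains basic estimates and two analytic tools. One of them is a logarithmic bound for the Laplacian of the Neumann heat kernel, which we deduce from a version of Hamilton's gradient estimate \cite{Ham}. In Section~\ref{sec:harnack} we prove a Harnack-type estimate for linear equations with critical coefficients, drawing on the methods of Nash \cite{Nash} and Moser \cite{Moser}. For all parameters, it gives $v\le C\ure^P$, where $P$ solves $P_t=d_2\Delta P-P-\xi\Delta u$.

Section~\ref{sec:main} is devoted to upper bounds for $P$. If $d_1>d_2$, the comparison principle suffices; a similar role of the ordering of diffusivities is known for reaction--diffusion systems \cite{MP}. If $d_1=d_2$, we show that $P$ is at most logarithmic in a heat potential of $w$, with the bounded consumption of prey as a weight, while this potential is at most exponential in $P$. Both estimates hold scale by scale, so that a Gronwall argument in the scale closes them. If $d_1<d_2$, we construct a weighted two-component version of the quasi-energy familiar from consumption and prey-taxis systems \cite{Win12,JW}.

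\section{Preliminaries}\label{sec:prelim}
We fix a domain, parameters and initial data as in Theorem~\ref{th:main}, but do not yet assume \eqref{cond}. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\|\cdot\|_{H^1}$ for that of $W^{1,2}(\Omega)$, and $\overline y$ for the mean of $y$ over $\Omega$. Local existence is taken from \cite[Lemma~2.1]{FL}.

\begin{lem}\label{lm:local}
  There are $\tmax\in(0,\infty]$ and a unique maximal classical solution
  \begin{align}\label{class}
    (u,v,w)\in \big(C^{2,1}(\Ombar\times(0,\tmax))\big)^3\cap C^0\big([0,\tmax);W^{1,\theta}(\Omega)\times W^{1,\theta}(\Omega)\times C^0(\Ombar)\big)
  \end{align}
  of \eqref{system}. It is nonnegative, and if $\tmax<\infty$, then the sum of norms in \eqref{bound} is unbounded as $t\nearrow\tmax$.
\end{lem}

By comparison, $u\le K$. The solution is smooth for positive times by Schauder theory, and \eqref{bound} only needs to be proved away from $t=0$. After moving the initial time to a positive one (and keeping $K$), we may therefore assume that $u,v,w\in C^\infty(\Ombar\times[0,\tmax))$. By the strong maximum principle, we may also assume that each component is either positive or identically zero.

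The letters $C$ and $c$ denote positive constants which may change from line to line. They may depend on the fixed functions under consideration, but never on points in space or time. With $I_t\defs((t-1)_+,t)$, we set
\[
  \cB^r\defs L^\infty((0,\tmax);L^r(\Omega)),\qquad
  \cL^r\defs\Big\{y : \sup_{t\in(0,\tmax)}\int_{I_t}\io|y|^r<\infty\Big\},
\]
and we use $\cL^1$ also for functions of time alone. Moreover,
\[
  \cW\defs\big\{y\in C^{2,1}(\Ombar\times[0,\tmax)) : \partial_\nu y=0\text{ on }\partial\Omega,\ \nabla y\in\cB^2,\ y_t\in\cL^2,\ \Delta y\in\cL^2\big\}.
\]
For $y\in C^2(\Ombar)$ with $\partial_\nu y=0$, elliptic regularity and the Gagliardo--Nirenberg inequality give
\begin{align}\label{gn}
  \|\nabla y\|_{H^1}\le C\|\Delta y\|_2,\qquad
  \|\nabla y\|_4^2\le C\|\Delta y\|_2\min\{\|\nabla y\|_2,\|y\|_\infty\}.
\end{align}
Hence $\nabla y\in\cL^4$ for all $y\in\cW$. Consequently, $\ure^y\in\cW$ if $y\in\cW$ is bounded from above. We will also use without comment that a nonnegative function $Y$ on $[0,\tmax)$ is bounded if $Y'+cY\le\beta$ for some $\beta\in\cL^1$.

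The first estimate is the uniform-in-time form of \cite[Lemma~2.2]{FL}.

\begin{lem}\label{lm:basic}
  The functions $v$ and $w$ belong to $\cB^1\cap\cL^2$.
\end{lem}
\begin{proof}
  Take $\eta_1,\eta_2>0$ with $b_1\eta_1\le a_1$, $b_2\eta_2\le a_2$ and $b_3\eta_2\le a_3\eta_1$. The mixed terms in $f+\eta_1g+\eta_2h$ then have a nonpositive sum. By Young's inequality, $Y\defs\io(u+\eta_1v+\eta_2w)$ satisfies $Y'+Y+c\io(v^2+w^2)\le C$, and both claims follow.
\end{proof}

The following linear problem will be used repeatedly.

\begin{lem}\label{lm:linear}
  Let $d>0$ and $\rho\in\cL^2\cap C^\infty(\Ombar\times[0,\tmax))$. Then the solution of
  \begin{align}\label{Pi}
    \Pi_t=d\Delta\Pi-\Pi+\rho,\qquad \partial_\nu\Pi=0,\qquad \Pi(\cdot,0)=0
  \end{align}
  belongs to $\cW\cap\cB^2$.
\end{lem}
\begin{proof}
  By Schauder theory, $\Pi\in C^{2+\alpha,1+\alpha/2}(\Ombar\times[0,T])$ for all $\alpha\in(0,1)$ and $T<\tmax$. Testing with $\Pi-\Delta\Pi$ gives $\ddt\|\Pi\|_{H^1}^2+\|\Pi\|_{H^1}^2+d\|\Delta\Pi\|_2^2\le C\|\rho\|_2^2$. This bounds $\|\Pi\|_{H^1}$ and shows that $\Delta\Pi\in\cL^2$. The equation then yields $\Pi_t\in\cL^2$.
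\end{proof}

Let $S(t)$ be the Neumann heat semigroup in $\Omega$ and $G(t,x,y)$ its kernel. For each $T_0>0$, there is $c_0\ge1$ such that
\begin{align}\label{gauss}
  \frac1{c_0t}\,\ure^{-c_0|x-y|^2/t}\le G(t,x,y)\le\frac{c_0}t\,\ure^{-|x-y|^2/(c_0t)}
  \qquad\text{for }t\in(0,T_0],\ x,y\in\Ombar;
\end{align}
see \cite[Chapter~3]{GS}, and note that the inner and the Euclidean distance on $\Omega$ are comparable. The upper bound and the estimate $\|\Delta S(t)\varphi\|_2\le t^{-1}\|\varphi\|_2$ imply
\begin{align}\label{semigroup}
  \|S(t)\varphi\|_\infty+t\|\Delta S(t)\varphi\|_\infty\le C(1+t^{-1/r})\|\varphi\|_r\qquad\text{for }t>0,\ r\in\{1,2\}.
\end{align}
We will need to compare $\Delta G$ with $G$ itself, and not merely with a wider Gaussian. The first half of the next proof adapts Hamilton's argument \cite{Ham} to possibly nonconvex domains.

\begin{lem}\label{lm:kernel}
  There are $\kappa,C>0$ such that, with $\Gamma_\sigma(x)\defs\sigma^{-1}\ure^{-\kappa|x|^2/\sigma}$,
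  \begin{align}
    G(d\sigma,x,y)+\sigma^{1/2}|\nabla_yG(d\sigma,x,y)|&\le C\,\Gamma_\sigma(x-y),\label{kernel1}\\
    \sigma|\Delta_xG(d\sigma,x,y)|&\le CA\,G(d\sigma,x,y)+C\ure^{-A}\,\Gamma_\sigma(x-y)\label{kernel2}
  \end{align}
  for all $d\in\{d_1,d_2,d_3\}$, $\sigma\in(0,1]$, $x,y\in\Ombar$ and $A\ge1$.
\end{lem}
\begin{proof}
  Let $T_0\defs\max\{d_1,d_2,d_3\}$, $t\in(0,T_0]$, $x\in\Ombar$ and $N\defs2\ure c_0/t$. For $\tau\in[0,\frac t2]$, we put
  \[
    H(y,\tau)\defs G(\tfrac t2+\tau,x,y),\qquad \ell\defs\ln\frac NH,\qquad E\defs\frac{|\nabla H|^2}H.
  \]
  By \eqref{gauss}, $1\le\ell\le C/t$. Direct computation gives
  \[
    (\partial_\tau-\Delta)E=-2H|D^2\ln H|^2\le0,\qquad (\partial_\tau-\Delta)(H\ell)=E .
  \]
  Since $\partial_\nu H=0$, there is $c_\Omega\ge0$, depending only on $\Omega$, with $\partial_\nu|\nabla H|^2\le c_\Omega|\nabla H|^2$ on $\partial\Omega$ \cite[Lemma~4.2]{MS}. We fix $\omega\in C^\infty(\Ombar)$ with $\partial_\nu\omega=-c_\Omega$ and set $L\defs\partial_\tau-\Delta+2\nabla\omega\cdot\nabla$. Then $\partial_\nu(\ure^\omega E)\le0$, and
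  \begin{align*}
    L(\ure^\omega E)&\le(|\nabla\omega|^2-\Delta\omega)\,\ure^\omega E\le CE,\\
    L(H\ell)&=E+2(\ell-1)\nabla\omega\cdot\nabla H\ge\frac E2-2|\nabla\omega|^2H\ell^2\ge\frac E2-\frac{c_1}tH\ell
  \end{align*}
  for some $c_1>0$. If $c_2$ is large, depending only on $\Omega$ and $T_0$, then $W\defs\tau\ure^\omega E-c_2\ure^{c_1\tau/t}H\ell$ satisfies $LW\le0$, $\partial_\nu W\le0$ and $W(\cdot,0)\le0$. Hence $W\le0$, and $\tau=\frac t2$ gives
  \begin{align}\label{hamilton}
    |\nabla_yG(t,x,y)|^2\le\frac Ct\,G(t,x,y)^2\ln\frac N{G(t,x,y)} .
  \end{align}
  The right-hand side is at most $Ct^{-1}NG$, so \eqref{gauss} yields \eqref{kernel1} for all small $\kappa$.

  Next, write $G_1\defs G(t,x,\cdot)$ and $G_2\defs G(t,y,\cdot)$. The semigroup property and symmetry show that $\Delta_xG(2t,x,y)=-\io\nabla G_1\cdot\nabla G_2$. By \eqref{hamilton},
  \[
    t|\Delta_xG(2t,x,y)|\le C\io G_1G_2\ln\frac{N^2}{G_1G_2}.
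  \]
  For $\zeta\in(0,1]$ we have $\zeta\ln\frac1\zeta\le4A\zeta+2\ure^{-A}\sqrt\zeta$. Indeed, if $\ln\frac1\zeta>4A$, then $\zeta^{1/4}<\ure^{-A}$, and always $\zeta^{1/4}\ln\frac1\zeta\le2$. With $\zeta=G_1G_2/N^2$, this leads to
  \[
    t|\Delta_xG(2t,x,y)|\le CA\,G(2t,x,y)+C\ure^{-A}N\io\sqrt{G_1G_2}.
  \]
  By \eqref{gauss}, the last integral is at most $C\ure^{-|x-y|^2/(4c_0t)}$. Taking $2t=d\sigma$ and decreasing $\kappa$ if necessary, we arrive at \eqref{kernel2}.
\end{proof}

From now on $\kappa$ is fixed. Note that $\Gamma_\sigma*\Gamma_\tau=\frac\pi\kappa\Gamma_{\sigma+\tau}$ in $\R^2$.

We recall the Moser--Trudinger inequality in the following form: for each $L>0$, there are $\varepsilon,C>0$ with $\io\ure^{\varepsilon y^2}\le C$ whenever $\|y\|_{H^1}\le L$. By Young's and Poincar\'e's inequalities, it entails
\begin{align}\label{mt}
  \ln\io\ure^{ry}\le r\overline y+C\big(1+r^2\|\nabla y\|_2^2\big)\qquad\text{for }y\in W^{1,2}(\Omega),\ r>0.
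\end{align}
Our second tool is a localized version of \eqref{mt}.

\begin{lem}\label{lm:localmt}
  For each $L>0$, there is $C>0$ such that
  \[
    \io\ure^{4y(x)-4\kappa|x-x_0|^2/\sigma}\dd x\le C\sigma\exp\big(4(S(d_1\sigma)y)(x_0)\big)
  \]
  for all $x_0\in\Ombar$, $\sigma\in(0,1]$ and $y\in C^1(\Ombar)$ with $\|\nabla y\|_2\le L$.
\end{lem}
\begin{proof}
  Let $y_1\defs S(d_1\sigma)y$ and $y_2\defs y-y_1$. The spectral theorem gives
  \[
    \|y_2\|_2^2\le d_1\sigma L^2,\qquad \|\nabla y_2\|_2\le L,\qquad \|\Delta S(t)y\|_2\le Lt^{-1/2}.
  \]
  By \eqref{kernel1}, $\|\nabla S(d_1\tau)\varphi\|_\infty\le C\tau^{-1}\|\varphi\|_2$ for $\tau\le1$. Therefore
  \[
    \|\nabla y_1\|_\infty\le\|\nabla S(d_1)(y-\overline y)\|_\infty+d_1\int_\sigma^1\|\nabla\Delta S(d_1\tau)y\|_\infty\dd\tau
    \le C+C\int_\sigma^1\tau^{-3/2}\dd\tau\le C\sigma^{-1/2}.
  \]
  Hence $4y_1(x)\le4y_1(x_0)+C+3\kappa|x-x_0|^2/\sigma$, and it suffices to prove that $\io\ure^{4|y_2|}\ure^{-\kappa|x-x_0|^2/\sigma}\dd x\le C\sigma$. Ozawa's inequality \cite{Oz}, transferred to $\Omega$ by extension, states that
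  \[
    \|\varphi\|_k^k\le C^kk^{k/2}\|\varphi\|_2^2\|\varphi\|_{H^1}^{k-2}\qquad\text{for }\varphi\in W^{1,2}(\Omega),\ k\ge2,
  \]
  with $C$ independent of $k$. Since $\ure^\zeta\le2+2\sum_{k\ge2}\zeta^k/k!$ for $\zeta\ge0$, the integral in question is at most $\frac{2\pi}\kappa\sigma+C\sigma\sum_{k\ge2}C^kk^{k/2}/k!$, and this series converges.
\end{proof}

\section{A Harnack-type estimate for equations with critical coefficients}\label{sec:harnack}
For $y\in\cW$, the function $t\mapsto\|\nabla y(\cdot,t)\|_4^2$ is square integrable. This alone does not allow us to integrate it against $(t_2-t)^{-1/2}$. The bound for $y_t$ makes up for this, as the following inequality of Hardy type shows.

\begin{lem}\label{lm:hardy}
  For each $y\in\cW$, there is $C>0$ such that
  \[
    \int_{t_1}^{t_2}(t_2-t)^{-1/2}\|\nabla y(\cdot,t)\|_4^2\dd t\le C\eta+\frac C\eta\int_{t_1}^{t_2}\|\Delta y(\cdot,t)\|_2^2\dd t
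  \]
  for all $\eta>0$ and $0\le t_1<t_2<\tmax$ with $t_2-t_1\le1$.
\end{lem}
\begin{proof}
  Let $(\kappa_j)_{j\ge1}$ be the positive Neumann eigenvalues of $-\Delta$, and let $y_j(t)$ be the coefficients of $y(\cdot,t)$ with respect to corresponding orthonormal eigenfunctions. We have $\|\nabla y\|_2^2=\sum\kappa_jy_j^2$ and $\|\nabla y\|_{H^1}^2\le C\sum\kappa_j^2y_j^2$. Interpolation and the embedding $H^{1/2}(\Omega)\hookrightarrow L^4(\Omega)$ give $\|\nabla y\|_4^2\le C\sum\kappa_j^{3/2}y_j^2$. On $[t_1,t_2]$,
  \[
    \kappa_jy_j^2\le A_j\defs\kappa_jy_j(t_1)^2+\int_{t_1}^{t_2}\big(\kappa_j^2y_j^2+(y_j')^2\big),
  \]
  and $\sum A_j\le C$ because $y\in\cW$. Splitting the integral at $t_2-t=\eta^2/\kappa_j$, we find that
  \[
    \kappa_j^{3/2}\int_{t_1}^{t_2}(t_2-t)^{-1/2}y_j^2\dd t\le2\eta A_j+\frac1\eta\int_{t_1}^{t_2}\kappa_j^2y_j^2\dd t .
  \]
  It remains to sum over $j$.
\end{proof}

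For the rest of this section, we fix $d>0$ and $\psi,\rho,y\in C^\infty(\Ombar\times[0,\tmax))$ such that
\begin{align}\label{lin}
  \psi\in\cW,\quad\rho\in\cL^2,\quad y>0,\qquad y_t=d\Delta y-\nabla\psi\cdot\nabla y+\rho y,\qquad\partial_\nu y=0 .
\end{align}
Our aim is to show that $\ln y$ behaves like the solution $\Pi$ of \eqref{Pi}. The functions $z\defs y\ure^{-\Pi}$ and $\ell\defs\ln z$ satisfy homogeneous Neumann conditions and
\begin{align}\label{z}
  z_t=d\Delta z+B\cdot\nabla z+Qz,\qquad \ell_t=d\Delta\ell+d|\nabla\ell|^2+B\cdot\nabla\ell+Q,
\end{align}
where
\[
  B\defs2d\nabla\Pi-\nabla\psi,\qquad Q\defs d|\nabla\Pi|^2-\nabla\psi\cdot\nabla\Pi+\Pi .
\]
Here $B\cdot\nu=0$ on $\partial\Omega$, and by Lemma~\ref{lm:linear},
\[
  \beta\defs1+\|B\|_4^4+\|Q\|_2^2+\|\Delta\Pi\|_2^2+\|\Delta\psi\|_2^2\in\cL^1 .
\]
What we have gained is that $Q$, unlike $\rho$, is essentially quadratic in gradients. Lemma~\ref{lm:hardy} and the bound for $\|\Pi\|_2$ therefore yield
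\begin{align}\label{kato}
  \int_{t_1}^{t_2}(t_2-t)^{-1/2}\|Q(\cdot,t)\|_2\dd t\le C\eta+\frac C\eta\int_{t_1}^{t_2}\beta
  \qquad\text{for }\eta>0,\ 0<t_2-t_1\le1 .
\end{align}

\begin{lem}\label{lm:onestep}
  There are $c,C>0$ such that for $0\le t_1<t_2<\tmax$ with $t_2-t_1\le1$,
  \begin{gather}
    \max\ell(\cdot,t_2)\le\max\ell(\cdot,t_1)+C,\qquad \min\ell(\cdot,t_2)\ge\min\ell(\cdot,t_1)-C,\label{step1}\\
    \overline\ell(t_2)-\overline\ell(t_1)\ge c\int_{t_1}^{t_2}\|\nabla\ell\|_2^2-C.\label{step2}
  \end{gather}
  If moreover $t_2-t_1\ge\frac12$, then
  \begin{align}\label{step3}
    \|\ell(\cdot,t_2)-\overline\ell(t_1)\|_\infty\le C\big(1+\|\nabla\ell(\cdot,t_1)\|_2^2\big).
  \end{align}
\end{lem}
\begin{proof}
  \emph{Step 1: The dual problem.}
  From $\|\varphi\|_4^2\le C\|\varphi\|_2\|\varphi\|_{H^1}$ and Young's inequality, we obtain
  \begin{align}\label{form}
    \Big|\io\varphi B\cdot\nabla\varphi\Big|+\Big|\io Q\varphi^2\Big|\le\frac d2\|\varphi\|_{H^1}^2+C\beta\|\varphi\|_2^2
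    \qquad\text{for }\varphi\in W^{1,2}(\Omega).
  \end{align}
  Let $\varphi$ be the classical solution of the backward problem
  \[
    -\varphi_t=d\Delta\varphi-\nabla\cdot(B\varphi)\quad\text{in }\Omega\times(t_1,t_2),\qquad\partial_\nu\varphi=0,
  \]
  where $\varphi(\cdot,t_2)\in C_c^\infty(\Omega)$ is nonnegative with integral $1$, but otherwise arbitrary. Then $\varphi\ge0$ and $\io\varphi\equiv1$. By \eqref{form} and Nash's inequality $\|\varphi\|_2^4\le C\|\varphi\|_{H^1}^2\|\varphi\|_1^2$, the function $Y(\tau)\defs\|\varphi(\cdot,t_2-\tau)\|_2^2$ satisfies $Y'\le-cY^2+C\beta(t_2-\tau)Y$. Integrating the resulting linear inequality for $1/Y$ gives
  \begin{align}\label{nash}
    \|\varphi(\cdot,t)\|_2\le C(t_2-t)^{-1/2},
  \end{align}
  with $C$ independent of $\varphi(\cdot,t_2)$. Moreover, every $Z\in C^{2,1}(\Ombar\times[t_1,t_2])$ with $\partial_\nu Z=0$ satisfies
  \begin{align}\label{dual}
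    \ddt\io Z\varphi=\io(Z_t-d\Delta Z-B\cdot\nabla Z)\varphi .
  \end{align}

  \emph{Step 2: Upper bounds.}
  Suppose that $Z\ge0$ solves $Z_t=d\Delta Z+B\cdot\nabla Z+QZ+R$ with $\partial_\nu Z=0$. We apply Step~1 on a subinterval $[t',t'']$ of $[t_1,t_2]$ and take the supremum over the terminal data. This yields
  \[
    \|Z(\cdot,t'')\|_\infty\le\|Z(\cdot,t')\|_\infty+C\int_{t'}^{t''}(t''-t)^{-1/2}\big(\|Q\|_2\|Z\|_\infty+\|R\|_2\big)\dd t .
  \]
  By \eqref{kato}, there is $\eta>0$ such that the term containing $Q$ is at most $\frac12\sup_{[t',t'']}\|Z\|_\infty$ whenever $\int_{t'}^{t''}\beta\le\eta^2$. On such an interval, $\sup\|Z\|_\infty\le2\|Z(\cdot,t')\|_\infty+C\sup\|R\|_2$. Since $\beta\in\cL^1$, we can divide $[t_1,t_2]$ into a bounded number of such intervals, and thus
  \[
    \|Z(\cdot,t_2)\|_\infty\le C\|Z(\cdot,t_1)\|_\infty+C\sup_{[t_1,t_2]}\|R\|_2 .
  \]
  The choice $Z=z$, $R=0$ proves the first part of \eqref{step1}. Testing the equation for $z$ with $z$ and using \eqref{form}, we see that $\sup_{[t_1,t_2]}\|z\|_2\le C\|z(\cdot,t_1)\|_2$. For $t_2-t_1\ge\frac12$, the choice $Z=(t-t_1)z$, $R=z$ therefore gives $\|z(\cdot,t_2)\|_\infty\le C\|z(\cdot,t_1)\|_2$. By \eqref{mt} with $r=2$, this implies the upper bound for $\ell(\cdot,t_2)$ contained in \eqref{step3}.

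  \emph{Step 3: Lower bounds.}
  We take $Z=\ell$ in \eqref{dual}. By \eqref{z}, \eqref{nash} and \eqref{kato} with $\eta=1$,
  \[
    \io\ell(\cdot,t_2)\varphi(\cdot,t_2)\ge\io\ell(\cdot,t_1)\varphi(\cdot,t_1)-C .
  \]
  The integral on the right is at least $\min\ell(\cdot,t_1)$. For $t_2-t_1\ge\frac12$, it is also at least $\overline\ell(t_1)-C\|\nabla\ell(\cdot,t_1)\|_2$, by \eqref{nash} and Poincar\'e's inequality. As $\varphi(\cdot,t_2)$ is arbitrary, this completes the proofs of \eqref{step1} and \eqref{step3}. Finally, integrating the equation for $\ell$ over $\Omega$ gives $\ddt\io\ell\ge\frac d2\|\nabla\ell\|_2^2-C\beta$, and hence \eqref{step2}.
\end{proof}

Together, these estimates bound the oscillation of $\ell$ uniformly in time.

\begin{lem}\label{lm:harnack}
  Assume \eqref{lin}. Then $\osc_\Omega(\ln y-\Pi)(\cdot,t)\le C$ for all $t\in(0,\tmax)$, and $\ln y\in\cW$. If in addition $y\in\cB^1$, then $y\le C\ure^\Pi$ and $y\in\cB^r$ for all $r\in[1,\infty)$.
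\end{lem}
\begin{proof}
  For $t\le1$, the bound for $\osc\ell(\cdot,t)$ follows from \eqref{step1}. Let $D(t)\defs\max\ell(\cdot,t)-\overline\ell(t)\ge0$ and, for $t>1$, $J(t)\defs\int_{t-1}^t\|\nabla\ell\|_2^2$. By \eqref{step1} and \eqref{step2},
  \begin{align}\label{contr1}
    D(t)+cJ(t)\le D(t-1)+C .
  \end{align}
  There is $t_1\in[t-1,t-\frac12]$ with $\|\nabla\ell(\cdot,t_1)\|_2^2\le2J(t)$, so \eqref{step3} gives
  \begin{align}\label{contr2}
    D(t)\le\osc\ell(\cdot,t)\le C(1+J(t)).
  \end{align}
  Hence $(1+c)D(t)\le D(t-1)+C$ with new constants, and $D$ is bounded by induction. Then $J$ is bounded by \eqref{contr1}, and $\osc\ell$ by \eqref{contr2}.

  It follows that $\hat z\defs z/\io z$ is bounded from above and below by positive constants. It solves
  \[
    \hat z_t=d\Delta\hat z+B\cdot\nabla\hat z+(Q-\vartheta)\hat z,\qquad\vartheta(t)\defs\io(Q-\nabla\cdot B)\hat z,
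  \]
  where $\vartheta^2\le C\beta$. By \eqref{gn}, $\|B\cdot\nabla\hat z\|_2\le C\|B\|_4\|\Delta\hat z\|_2^{1/2}$. Testing with $-\Delta\hat z$ therefore yields $\ddt\|\nabla\hat z\|_2^2+d\|\Delta\hat z\|_2^2\le C\beta$. Using \eqref{gn} again, we conclude that $\nabla\hat z\in\cB^2\cap\cL^4$ and $\Delta\hat z\in\cL^2$. Since $\nabla\ell=\nabla\hat z/\hat z$ and $\Delta\ell=\Delta\hat z/\hat z-|\nabla\ell|^2$, the same holds for $\ell$, and then $\ell_t\in\cL^2$ by \eqref{z}. Thus $\ln y=\ell+\Pi\in\cW$.

  If $y\in\cB^1$, then $\overline{\ln y}\le C$ by Jensen's inequality. As $\overline\Pi$ is bounded, the oscillation bound gives $\ln y-\Pi\le C$. Finally, \eqref{mt} applied to $\ln y$ shows that $y\in\cB^r$.
\end{proof}

\section{Global classical solutions for the system with prey-taxis}\label{sec:main}
The main task is to bound $v$. This is trivial if $v\equiv0$, and it follows by comparison if $u\equiv0$. In Subsections~\ref{sec:P}--\ref{sec:fast}, we may thus assume that $u$ and $v$ are positive. We set
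\[
  p\defs\ln u,\qquad q\defs\ln v,\qquad s\defs uv .
\]

\subsection{A linear problem controlling the predator}\label{sec:P}
Let $P$ be the solution of
\begin{align}\label{P}
  P_t=d_2\Delta P-P-\xi\Delta u,\qquad\partial_\nu P=0,\qquad P(\cdot,0)=0 .
\end{align}
Two applications of Lemma~\ref{lm:harnack} reduce our task to an upper bound for $P$.

\begin{lem}\label{lm:vP}
  We have $p,q,u,P\in\cW$ and $v\in\cB^r$ for all $r\in[1,\infty)$. Moreover, $v\le C\ure^P$.
\end{lem}
\begin{proof}
  By Lemma~\ref{lm:basic}, $y=u$ satisfies \eqref{lin} with $d=d_1$, $\psi=0$ and $\rho=\lambda_1-\mu_1u-a_1v-a_2w$. Hence $p\in\cW$. Since $p\le\ln K$, also $u\in\cW$, and so $P\in\cW$ by Lemma~\ref{lm:linear}. Now $y=v$ satisfies \eqref{lin} with $d=d_2$, $\psi=\xi u$ and
  \[
    \rho=-\xi\Delta u+\lambda_2-\mu_2v+b_1u-a_3w .
  \]
  By comparison, the corresponding solution of \eqref{Pi} obeys $\Pi\le P+\lambda_2+b_1K$. The remaining claims follow from Lemma~\ref{lm:harnack}.
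\end{proof}

We write the first equation as
\begin{align}\label{usplit}
  u_t=d_1\Delta u-u+f_0-F,\qquad f_0\defs u(1+\lambda_1-\mu_1u-a_1v),\qquad F\defs a_2uw .
\end{align}
By Lemmata~\ref{lm:basic} and~\ref{lm:vP}, $f_0\in\cB^2$ and $0\le F\le a_2Kw\in\cB^1$. If $d_1\ne d_2$, the term $\Delta u$ can be removed from \eqref{P}: with $\gamma\defs\frac\xi{d_2-d_1}$, the function $R\defs P-\gamma u$ solves
\begin{align}\label{R}
  R_t=d_2\Delta R-R+\gamma(F-f_0),\qquad\partial_\nu R=0,\qquad R(\cdot,0)=-\gamma u_0 .
\end{align}
When the predator diffuses more slowly than the prey, the critical term $\gamma F$ has a favorable sign.

\begin{lem}\label{lm:slow}
  If $d_1>d_2$, then $v$ is bounded.
\end{lem}
\begin{proof}
  Here $\gamma\le0$, so that $\gamma(F-f_0)\le|\gamma|(1+\lambda_1)K$ and $R(\cdot,0)\le|\gamma|K$. By comparison, $P\le R\le|\gamma|(1+\lambda_1)K$, and Lemma~\ref{lm:vP} applies.
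\end{proof}

\subsection{A heat potential of the superpredator}\label{sec:mass}
In the other two cases we have to use the third equation. For $(x_0,t_0)\in\Ombar\times(0,\tmax)$, we set $T\defs\min\{1,t_0\}$ and
\[
  m(\sigma)\defs\io\Gamma_\sigma(x-x_0)\,w(x,t_0-\sigma)\dd x,\qquad M(\tau)\defs\int_\tau^Tm(\sigma)\dd\sigma
\]
for $\sigma\in(0,T]$ and $\tau\in[0,T]$. These quantities are finite because $w$ is bounded on $\Omega\times(0,t_0)$. We stress that no constant below depends on $(x_0,t_0)$. The point of the next lemma is that $M(\tau)$ is controlled by the tactic flux on scales $\sigma\ge\tau$ only.

\begin{lem}\label{lm:mass}
  For all $\tau\in[0,T]$,
  \[
    M(\tau)\le C+C\int_\tau^T\sigma^{-1/2}\io\ure^{-\kappa|x-x_0|^2/\sigma}\,(w|\nabla s|)(x,t_0-\sigma)\dd x\dd\sigma .
  \]
\end{lem}
\begin{proof}
  We have $h(u,v,w)\le h_0\defs\frac1{4\mu_3}(\lambda_3+b_2K+b_3v)^2\in\cB^1$. Since $w\nabla s\cdot\nu=0$ on $\partial\Omega$, the variation-of-constants formula on $[t_0-T,t_0-\sigma]$ and \eqref{kernel1} give
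  \begin{align*}
    w(x,t_0-\sigma)&\le C\io\Gamma_{T-\sigma}(x-y)\,w(y,t_0-T)\dd y\\
    &\quad+C\int_\sigma^T\io\Gamma_{\sigma'-\sigma}(x-y)\Big(h_0+(\sigma'-\sigma)^{-1/2}w|\nabla s|\Big)(y,t_0-\sigma')\dd y\dd\sigma'
  \end{align*}
  for $\sigma\in(0,T)$. We multiply by $\Gamma_\sigma(x-x_0)$ and integrate in $x$. The convolution identity for $\Gamma$ and the $\cB^1$ bounds for $w$ and $h_0$ show that
  \[
    m(\sigma)\le\frac CT+C\ln\frac T\sigma+C\int_\sigma^T(\sigma'-\sigma)^{-1/2}\io\Gamma_{\sigma'}(y-x_0)\,(w|\nabla s|)(y,t_0-\sigma')\dd y\dd\sigma' .
  \]
  The claim follows by integrating over $\sigma\in(\tau,T)$ and using $\int_0^{\sigma'}(\sigma'-\sigma)^{-1/2}\dd\sigma=2\sqrt{\sigma'}$.
\end{proof}

\subsection{Equal diffusivities}\label{sec:equal}
In this subsection, $d_1=d_2=d$. We measure the size of $P$ near $(x_0,t_0)$ on the scale $\tau$ by
\[
  \Lambda(\tau)\defs\big(S(d\tau)P(\cdot,t_0-\tau)\big)(x_0),\qquad\tau\in[0,T],
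\]
so that $\Lambda(0)=P(x_0,t_0)$. We first show that $M$ is at most exponential in $\Lambda$.

\begin{lem}\label{lm:Mexp}
  For all $\tau\in[0,T]$, we have $M(\tau)\le C+C\sup_{\sigma\in[\tau,T]}\ure^{\Lambda(\sigma)}$.
\end{lem}
\begin{proof}
  By Lemma~\ref{lm:vP}, $|\nabla s|=s|\nabla(p+q)|\le C\ure^P|\nabla(p+q)|$, and $\nabla P\in\cB^2$. H\"older's inequality and Lemma~\ref{lm:localmt} thus give
  \[
    \io\ure^{-\kappa|x-x_0|^2/\sigma}\,w|\nabla s|\dd x\le C\sigma^{1/4}\ure^{\Lambda(\sigma)}\|w\|_2\|\nabla(p+q)\|_4,
  \]
  where $w$, $s$, $p$ and $q$ are evaluated at time $t_0-\sigma$. Moreover,
  \[
    \int_0^T\sigma^{-1/4}\|w\|_2\|\nabla(p+q)\|_4\dd\sigma\le\Big(\int_0^T\|w\|_2^2\dd\sigma\Big)^{1/2}\Big(\int_0^T\sigma^{-1/2}\|\nabla(p+q)\|_4^2\dd\sigma\Big)^{1/2}\le C
  \]
  by Lemmata~\ref{lm:basic} and~\ref{lm:hardy}. We conclude by Lemma~\ref{lm:mass}.
\end{proof}

Conversely, $\Lambda$ is at most logarithmic in $M$. The weight in this estimate is the consumption of prey on the scale $\sigma$,
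\[
  k(\sigma)\defs\big(S(d\sigma)F(\cdot,t_0-\sigma)\big)(x_0)\ge0 .
\]

\begin{lem}\label{lm:Llog}
  We have $\int_0^Tk(\sigma)\dd\sigma\le C$ and
  \[
    \Lambda(\tau)\le C+C\int_\tau^Tk(\sigma)\ln(\ure+M(\sigma))\dd\sigma\qquad\text{for all }\tau\in[0,T].
  \]
\end{lem}
\begin{proof}
  By \eqref{usplit},
  \begin{align}\label{duhamelu}
    u(\cdot,t)=\ure^{-t}S(dt)u_0+\int_0^t\ure^{-\sigma}S(d\sigma)(f_0-F)(\cdot,t-\sigma)\dd\sigma .
  \end{align}
  As $u(x_0,t_0)\ge0$, \eqref{semigroup} shows that $\int_0^T\ure^{-\sigma}k(\sigma)\dd\sigma\le K+C\sup_t\|f_0(\cdot,t)\|_2$. This is the first claim.

  Next, we insert \eqref{duhamelu} into $P(\cdot,t)=-\xi\int_0^t\ure^{-\sigma}\Delta S(d\sigma)u(\cdot,t-\sigma)\dd\sigma$. Because the diffusivities coincide, Fubini's theorem gives
  \[
    P(\cdot,t)=-\xi t\ure^{-t}S(dt)\Delta u_0+\xi\int_0^t\sigma\ure^{-\sigma}\Delta S(d\sigma)(F-f_0)(\cdot,t-\sigma)\dd\sigma,
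  \]
  where all integrals converge absolutely by \eqref{semigroup}. Taking $t=t_0-\tau$ and applying $S(d\tau)$, we obtain
  \[
    \Lambda(\tau)\le\xi\|\Delta u_0\|_\infty+\xi\int_\tau^{t_0}(\sigma-\tau)\ure^{-(\sigma-\tau)}\big(\Delta S(d\sigma)(F-f_0)(\cdot,t_0-\sigma)\big)(x_0)\dd\sigma .
  \]
  By \eqref{semigroup}, the contribution of $f_0\in\cB^2$ is bounded, and so is that of $F\in\cB^1$ from $\sigma>1$. For the rest we use \eqref{kernel2} with $A=A(\sigma)\defs2\ln(\ure+M(\sigma))$ and recall that $0\le F\le a_2Kw$. This gives
  \[
    \Lambda(\tau)\le C+C\int_\tau^Tk(\sigma)\ln(\ure+M(\sigma))\dd\sigma+C\int_\tau^T\frac{m(\sigma)}{(\ure+M(\sigma))^2}\dd\sigma .
  \]
  Since $M'=-m$, the last integral is at most $1/\ure$.
\end{proof}

The logarithm in Lemma~\ref{lm:Llog} exactly offsets the exponential in Lemma~\ref{lm:Mexp}.

\begin{lem}\label{lm:equal}
  If $d_1=d_2$, then $v$ is bounded.
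\end{lem}
\begin{proof}
  The function $Y(\tau)\defs1+\int_\tau^Tk(\sigma)\ln(\ure+M(\sigma))\dd\sigma$ is nonincreasing. By Lemma~\ref{lm:Llog}, $\Lambda(\sigma)\le CY(\tau)$ for all $\sigma\in[\tau,T]$. Lemma~\ref{lm:Mexp} then gives $\ln(\ure+M(\tau))\le CY(\tau)$, so that
  \[
    -Y'\le CkY\quad\text{in }(0,T),\qquad Y(T)=1 .
  \]
  Consequently, $P(x_0,t_0)=\Lambda(0)\le CY(0)\le C\exp\big(C\int_0^Tk\big)\le C$. Since $(x_0,t_0)$ was arbitrary, the claim follows from Lemma~\ref{lm:vP}.
\end{proof}

\subsection{Faster diffusing predators}\label{sec:fast}
We now assume that
\begin{align}\label{condfast}
  d_1<d_2\qquad\text{and}\qquad a_2\xi K<a_2d_1+a_3d_2 .
\end{align}
The logarithms of $u$ and $v$ satisfy
\[
  p_t=d_1\Delta p-a_2w+r_1,\qquad q_t=d_2\Delta q-\xi u\Delta p-a_3w+r_2,
\]
where $|r_1|+|r_2|\le C(|\nabla p|^2+|\nabla q|^2+1+v)$. We pass to the variables
\[
  \psi_1\defs p+q=\ln s,\qquad\psi_2\defs a_3p-a_2q,
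\]
the second of which is chosen so that $w$ drops out of its equation. With $a\defs a_2+a_3$,
\begin{align}\label{psi}
\begin{split}
  \psi_{1t}&=D_{11}\Delta\psi_1+D_{12}\Delta\psi_2-aw+\varrho_1,\\
  \psi_{2t}&=D_{21}\Delta\psi_1+D_{22}\Delta\psi_2+\varrho_2,
\end{split}
\end{align}
where $\varrho_1\defs r_1+r_2$, $\varrho_2\defs a_3r_1-a_2r_2$ and
\[
  D=D(u)\defs\frac1a\begin{pmatrix}
    a_2d_1+a_3d_2-a_2\xi u & d_1-d_2-\xi u\\
    a_2(a_3d_1-a_3d_2+a_2\xi u) & a_3d_1+a_2d_2+a_2\xi u
  \end{pmatrix},\qquad\det D=d_1d_2 .
\]
Condition \eqref{condfast} makes $D_{11}$ positive, and this allows us to symmetrize \eqref{psi}.

\begin{lem}\label{lm:alpha}
  There are positive $\alpha_1,\alpha_2\in C^\infty([0,K])$ with $\alpha_1\equiv1$ and $c>0$ such that
  \[
    \sum_{i,j=1}^2\alpha_i(u)D_{ij}(u)\zeta_i\zeta_j\ge c|\zeta|^2\qquad\text{for all }u\in[0,K],\ \zeta\in\R^2 .
  \]
\end{lem}
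\begin{proof}
  On $[0,K]$ we have $D_{11}>0$, $D_{22}>0$ and $D_{12}<0$. The function $N\defs2D_{11}D_{22}-D_{12}D_{21}$ satisfies $N-D_{12}D_{21}=2d_1d_2>0$ and $N+D_{12}D_{21}=2D_{11}D_{22}>0$, that is, $N>|D_{12}D_{21}|$. For $\alpha_2\defs D_{12}^2/N$, the discriminant of the quadratic form equals
  \[
    (D_{12}+\alpha_2D_{21})^2-4\alpha_2D_{11}D_{22}=D_{21}^2\alpha_2^2-2N\alpha_2+D_{12}^2=D_{12}^2\Big(\frac{D_{12}^2D_{21}^2}{N^2}-1\Big)<0 .
  \]
  The form is thus positive definite, uniformly in $u$ by compactness.
\end{proof}

The functional in the next proof is arranged so that the alarm-taxis term cancels. Its error terms are of critical order, and we can handle them because $p,q\in\cW$ is already known.

\begin{lem}\label{lm:energy}
  We have $\sqrt s\in\cW$ and $\sqrt s\,w\in\cL^2$.
\end{lem}
\begin{proof}
  We abbreviate
  \begin{gather*}
    X\defs(|\nabla\psi_1|^2+|\nabla\psi_2|^2)^{1/2},\qquad Y\defs(|\Delta\psi_1|^2+|\Delta\psi_2|^2)^{1/2},\qquad\Theta\defs Y+X^2+|p_t|+|q_t|,\\
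    Z_i\defs\sqrt s\,\nabla\psi_i,\qquad Z\defs(Z_1,Z_2),\qquad\cD\defs\io sY^2,
  \end{gather*}
  and note that $\Theta\in\cL^2$ by Lemma~\ref{lm:vP}. Let
  \[
    \cE\defs\frac a\chi\io(w\ln w+1)+\frac12\sum_{i=1}^2\io\alpha_i(u)\,s\,|\nabla\psi_i|^2 .
  \]
  Then $\|Z\|_2^2\le C\cE$. Also $\cE\le C(1+\|w\|_2^2+\|s\|_2\|\Theta\|_2)$, so that $\cE\in\cL^1$. If $w\equiv0$, all terms containing $w$ are to be omitted in what follows.

  For $w\ge\max\{\ure,\frac4{\mu_3}(\lambda_3+b_2K+b_3v)\}$, we have $h\cdot(1+\ln w)\le-\frac{\mu_3}2w^2\ln(\ure+w)$. For the remaining values of $w$, both sides are at most $C(1+v)^3$ in modulus. Since $v\in\cB^3$ and $\nabla s=s\nabla\psi_1$, the third equation yields
  \begin{align}\label{entropy}
    \frac a\chi\ddt\io w\ln w\le a\io s\nabla w\cdot\nabla\psi_1-c\io w^2\ln(\ure+w)+C .
  \end{align}
  Furthermore,
  \[
    \frac12\ddt\io\alpha_is|\nabla\psi_i|^2=-\io\nabla\cdot(\alpha_is\nabla\psi_i)\,\psi_{it}+\frac12\io(\alpha_is)_t|\nabla\psi_i|^2 .
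  \]
  We insert \eqref{psi} here. The term $-aw$ contributes $a\io w\nabla\cdot(s\nabla\psi_1)=-a\io s\nabla w\cdot\nabla\psi_1$, which cancels the first term on the right of \eqref{entropy}. By Lemma~\ref{lm:alpha}, the terms that are quadratic in $\Delta\psi_1$ and $\Delta\psi_2$ add up to at most $-c\cD$. For all other terms we use
  \[
    |\nabla(\alpha_is)|\le CsX,\qquad|(\alpha_is)_t|\le Cs\Theta,\qquad|\varrho_i|\le C(X^2+1+v).
  \]
  As $s(1+v)\in\cB^2$, we arrive at
  \begin{align}\label{E1}
    \cE'+c\cD+c\io w^2\ln(\ure+w)\le C\io s(X^2+1+v)\Theta+C\le C\|\Theta\|_2\big(\|Z\|_4^2+1\big)+C .
  \end{align}

  The fields $Z_i$ are tangential on $\partial\Omega$, and therefore $\|Z_i\|_{H^1}\le C(\|\nabla\cdot Z_i\|_2+\|\curl Z_i\|_2+\|Z_i\|_2)$; see \cite[Appendix~I]{Temam}. Since $|\nabla\cdot Z_i|+|\curl Z_i|\le C\sqrt s\,(Y+X^2)$, we get
  \[
    \|Z\|_4^2\le C\|Z\|_2\|Z\|_{H^1}\le C\|Z\|_2\big(\cD^{1/2}+\|Z\|_4\|X\|_4+\|Z\|_2\big).
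  \]
  By Young's inequality and $\|X\|_4^2\le\|\Theta\|_2$, this implies
  \begin{align}\label{Z4}
    \|Z\|_4^2\le C\|Z\|_2\cD^{1/2}+C\|Z\|_2^2(1+\|\Theta\|_2).
  \end{align}
  Inserting \eqref{Z4} into \eqref{E1} and using Young's inequality once more, we find that
  \begin{align}\label{E2}
    \cE'+c\cD+c\io w^2\ln(\ure+w)\le C(1+\|\Theta\|_2^2)(1+\cE).
  \end{align}
  For $t>1$, there is $t_1\in I_t$ with $\cE(t_1)\le C$, because $\cE\in\cL^1$; for $t\le1$ we take $t_1=0$. Gronwall's lemma on $[t_1,t]$ shows that $\cE$ is bounded. Integrating \eqref{E2} and using \eqref{Z4}, we then obtain
  \[
    Z\in\cB^2\cap\cL^4,\qquad\sqrt s\,Y\in\cL^2,\qquad w^2\ln(\ure+w)\in\cL^1,\qquad\sqrt s\,X^2=|Z|X\in\cL^2 .
  \]
  In particular, $\nabla\sqrt s=\frac12Z_1\in\cB^2$ and $\Delta\sqrt s=\frac12\sqrt s\,\Delta\psi_1+\frac14\sqrt s\,|\nabla\psi_1|^2\in\cL^2$.

  As also $s\in\cB^1$, the Moser--Trudinger inequality provides $\varepsilon>0$ with $\ure^{\varepsilon s}\in\cB^1$. Young's inequality in the form $\varepsilon sw^2\le w^2\ln(1+w^2)+\ure^{\varepsilon s}$ now gives $\sqrt s\,w\in\cL^2$. Finally, $|(\sqrt s)_t|=\frac12\sqrt s\,|\psi_{1t}|\le C\sqrt s\,(Y+X^2+w+1+v)\in\cL^2$ by \eqref{psi}.
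\end{proof}

This is enough to bound the flux in Lemma~\ref{lm:mass}.

\begin{lem}\label{lm:fast}
  If \eqref{condfast} holds, then $v$ is bounded.
\end{lem}
\begin{proof}
  We have $w|\nabla s|=2\sqrt s\,w\,|\nabla\sqrt s|$. By Lemma~\ref{lm:mass} and H\"older's inequality,
  \[
    M(0)\le C+C\int_0^T\sigma^{-1/4}\|(\sqrt s\,w)(\cdot,t_0-\sigma)\|_2\,\|\nabla\sqrt s(\cdot,t_0-\sigma)\|_4\dd\sigma .
  \]
  The right-hand side is bounded by the Cauchy--Schwarz inequality and Lemmata~\ref{lm:energy} and~\ref{lm:hardy}. Since now $\gamma\ge0$, \eqref{R} gives
  \[
    P(x_0,t_0)\le\gamma K+\gamma\int_0^{t_0}\ure^{-\sigma}\big(S(d_2\sigma)(F-f_0)(\cdot,t_0-\sigma)\big)(x_0)\dd\sigma\le C+CM(0).
  \]
  Here we used \eqref{kernel1} for $F$ when $\sigma\le1$, and \eqref{semigroup} for the other contributions. Hence $P$ is bounded from above, and Lemma~\ref{lm:vP} completes the proof.
\end{proof}

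\subsection{Proof of Theorem~\ref{th:main}}
Once $v$ is bounded, the third equation is of the form \eqref{lin} as well. This step works for all parameters.

\begin{lem}\label{lm:bootstrap}
  If $v$ is bounded in $\Omega\times(0,\tmax)$, then $\tmax=\infty$ and \eqref{bound} holds.
\end{lem}
\begin{proof}
  We have $s=uv\in\cW$. Indeed, either $s\equiv0$, or $s=\ure^{p+q}$ with $p+q\in\cW$ bounded from above. Unless it vanishes identically, $w$ satisfies \eqref{lin} with $d=d_3$, $\psi=\chi s$ and
  \[
    \rho=-\chi\Delta s+\lambda_3-\mu_3w+b_2u+b_3v\in\cL^2 .
  \]
  By Lemma~\ref{lm:harnack}, $w\in\cB^5$.

  We now use the following consequence of parabolic $L^5$ estimates, localized in time, and of the parabolic Sobolev embedding (see \cite[Section~IV.9 and Lemma~II.3.3]{LSU}). If $y\in\cL^5$ is smooth in $\Ombar\times[0,\tmax)$ and solves $y_t=d\Delta y+B\cdot\nabla y+R$ with $\partial_\nu y=0$, where $B$ is bounded and $R\in\cL^5$, then $\Delta y\in\cL^5$ and $\nabla y$ is bounded. This applies first to $u$, with $B=0$ and $R=f$. It then applies to $v$, with $B=-\xi\nabla u$ and $R=g-\xi v\Delta u$. Thus $\nabla u$ and $\nabla v$ are bounded, and $w\nabla s\in\cB^4$.

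  Moreover, $h(u,v,w)\le C$. With $t_1\defs(t-1)_+$, the variation-of-constants formula and \eqref{kernel1} yield
  \[
    \|w(\cdot,t)\|_\infty\le\|S(d_3(t-t_1))w(\cdot,t_1)\|_\infty+C\int_0^{t-t_1}\sigma^{-3/4}\|(w\nabla s)(\cdot,t-\sigma)\|_4\dd\sigma+C .
  \]
  The first term on the right is at most $\|w_0\|_\infty$ if $t\le1$, and at most $C\|w(\cdot,t-1)\|_1$ otherwise. So $w$ is bounded, and Lemma~\ref{lm:local} gives $\tmax=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Uniqueness and nonnegativity are part of Lemma~\ref{lm:local}. If $u\equiv0$ or $v\equiv0$, then $v$ is bounded, as noted at the beginning of this section. Otherwise, \eqref{cond} ensures that one of Lemmata~\ref{lm:slow}, \ref{lm:equal} and~\ref{lm:fast} applies, and again $v$ is bounded. The theorem now follows from Lemma~\ref{lm:bootstrap}.
\end{proof}

\begin{rem}
  For $d_1\ge d_2$ and positive $u$ and $v$, the form of the signal entered our estimates in only two ways: through $|\nabla s|\le Cv(|\nabla p|+|\nabla q|)$, and through the fact that $s\in\cW$ once $v$ is bounded. Both also hold for $s=v$. The same estimates therefore apply to the food chain with intraguild predation in which the third equation contains $-\chi\nabla\cdot(w\nabla v)$ in place of the alarm-taxis term.
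\end{rem}

\end{document}
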